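\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
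\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Selmer companions over all finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Selmer groups, Selmer companions, finite flat group schemes}

\begin{abstract}
Let $K$ be a number field and $p$ a prime. We study the information contained in the $p$-Selmer ranks of an abelian variety over the finite extensions of $K$. We prove that two principally polarized abelian varieties have equal, or just boundedly different, $p$-Selmer ranks over all these fields exactly when their $p$-torsion modules are isomorphic compatibly with all local Kummer images. We also show that at a prime of good reduction above $p$ the Kummer image determines the finite flat model. This gives necessary and sufficient conditions for two elliptic curves to be $p$-Selmer companions, in the sense of Mazur and Rubin, over every number field containing $K$.
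\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an abelian variety over a number field $K$, and let $p$ be a prime. For a finite extension $L/K$, write $s_p(A/L)$ for the dimension of the Selmer group $\Sel_p(A/L)\subseteq H^1(L,A[p])$. This group is defined by the Galois module $A[p]$ together with the images $\cL_A(k)\subseteq H^1(k,A[p])$ of the Kummer maps, where $k$ runs through the completions of $L$. One can ask how much of these data can be recovered from the integers $s_p(A/L)$.

Mazur and Rubin \cite{MR15} call two elliptic curves $E_1,E_2$ \emph{$p$-Selmer companions} over $K$ if $s_p(E_1^\chi/K)=s_p(E_2^\chi/K)$ for every quadratic character $\chi$ of $K$. Their main theorem \cite[Thms.~3.1 and~6.1]{MR15} gives sufficient conditions for $E_1$ and $E_2$ to be companions over every number field containing $K$, and they pose the problem of finding conditions for companionship that are both necessary and sufficient (see also \cite{Spencer}). Beyond the partial converses in \cite[\S7]{MR15}, the closest earlier results are these:
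\begin{itemize}
\item Yu \cite{Yu} proved that if $s_2(E_1^\chi/K)-s_2(E_2^\chi/K)$ is bounded, then $E_1[2]\simeq E_2[2]$;
\item Kim \cite{Kim} used twists by characters of order $p$ to compare the division fields $K(E_1[p])$ and $K(E_2[p])$;
\item Chiu \cite{Chiu} proved that if $s_p(E_1/L)=s_p(E_2/L)$ for all $L$ and all but finitely many $p$, then $E_1$ and $E_2$ are isogenous.
\end{itemize}
In the other direction, Bell \cite{Bell} constructed non-isomorphic abelian varieties all of whose Selmer groups agree over every number field.

Here we work with a single arbitrary prime $p$, and recover the local conditions as well as the Galois module. Say that a $G_K$-isomorphism $A[p]\to B[p]$ is \emph{Kummer compatible} if it takes $\cL_A(k)$ onto $\cL_B(k)$ for every finite extension $k$ of every completion of $K$. The global theorem makes no assumption on the Galois image or on the reduction.

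\begin{ithm}\label{ithm:global}
Let $A$ and $B$ be abelian varieties over $K$ with polarizations of degree prime to $p$. The following are equivalent:
\begin{enumerate}
\item $s_p(A/L)=s_p(B/L)$ for every finite extension $L/K$;
\item $s_p(A/L)-s_p(B/L)$ is bounded as $L$ runs through these extensions;
\item there is a Kummer compatible isomorphism $A[p]\simeq B[p]$.
\end{enumerate}
For arbitrary $A$ and $B$, condition \textup{(2)} holds if and only if there is a Kummer compatible isomorphism $(A\times A^\vee)[p]\simeq(B\times B^\vee)[p]$.
\end{ithm}

At a prime of good reduction above $p$, the Kummer image is the flat cohomology of the $p$-torsion of the N\'eron model. When the ramification index is at least $p-1$ a Galois module can have many finite flat models, and our local theorem says that their cohomology tells them apart.

\begin{ithm}\label{ithm:local}
Let $k/\Q_p$ be finite, and let $\cG,\cG'$ be finite flat commutative group schemes over $\cO_k$. A homomorphism $\cG_k\to\cG'_k$ extends to $\cO_k$ if and only if the induced map $H^1(k,\cG)\to H^1(k,\cG')$ takes $H^1(\cO_k,\cG)$ into $H^1(\cO_k,\cG')$.
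\end{ithm}

Thus the $p$-Selmer ranks of a principally polarized abelian variety determine its $p$-torsion as a finite flat group scheme at each good prime above $p$, and in particular the $p$-rank and $a$-number of its reduction.

For elliptic curves the two theorems combine to give an explicit criterion. Recall that at a prime of potentially multiplicative reduction, the \emph{canonical subgroup} of $E[p]$ is the image of $\mu_p$ under the Tate parametrization.

\begin{ithm}\label{ithm:elliptic}
Suppose that $p\ge5$. Elliptic curves $E_1,E_2$ over $K$ are $p$-Selmer companions over every number field containing $K$ if and only if they have potentially multiplicative reduction at the same primes, and there is a $G_K$-isomorphism $\varphi:E_1[p]\to E_2[p]$ such that:
\begin{enumerate}
\item at each of these primes, $\varphi$ identifies the canonical subgroups;
\item at each remaining prime $v\mid p$, the map $\varphi$ extends to an isomorphism between the $p$-torsion subgroup schemes of the N\'eron models over one (equivalently, every) finite extension of $K_v$ over which both curves have good reduction.
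\end{enumerate}
\end{ithm}

So for $p\ge5$ the sufficient conditions of \cite[Thm.~6.1]{MR15} are also necessary, once good reduction at $p$ is relaxed to potentially good reduction. A criterion valid for all $p$ is given in Corollary~\ref{cor:twists}, and Corollary~\ref{cor:isogeny} extends Chiu's theorem to abelian varieties under a weaker hypothesis. Our method depends on varying the field. It does not characterize companionship over the single field $K$, and we do not treat $p^n$-Selmer groups for $n>1$.

Let us describe the proof of Theorem~\ref{ithm:global}. We have to construct fields over which Selmer groups can be computed up to a bounded error, and we use extensions $L/F$ with group $(\Z/p)^2$. In Section~\ref{sec:bicyclic} we give conditions under which the cohomology of $L$ is governed by that of its $p+1$ subfields of degree $p$. In Section~\ref{sec:primes} we describe the cohomology of $F$ by a matrix of power residue symbols, in the tradition of R\'edei. Its diagonal entries are ``spins'' in the sense of \cite{FIMR}, which we cannot prescribe, so we use chains of primes whose effect does not depend on them. Section~\ref{sec:construction} contains two constructions. The first produces fields whose Selmer ranks measure $\dim\Hom(Z,A[p])$ for any given Galois module $Z$, and this determines $A[p]$. The second prescribes the image of global cohomology in local cohomology. We force this image to nearly contain a given subspace, and since both have about half the total dimension they nearly coincide. In Section~\ref{sec:main} we use this to recover the Kummer images, and we prove the local results. Section~\ref{sec:example} gives examples.

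\subsection*{Notation and conventions}
The prime $p$ is arbitrary ($p=2$ is allowed), and dimensions are taken over $\Fp$. For a field $F$ we write $G_F$ for its absolute Galois group. A \emph{symplectic module} over $F$ is a finite discrete $\Fp[G_F]$-module $M$ with a perfect alternating equivariant pairing $M\times M\to\mu_p$. A \emph{local field over} a number field $K$ is a finite extension $k$ of a completion of $K$, possibly archimedean. By local duality, cup product is a perfect symmetric $\Fp$-valued pairing on $H^1(k,M)$. Cohomology of group schemes is fppf cohomology.

We put $\Delta=(\Z/p)^2$ and $R=\Fp[\Delta]$. We write $I$ for the augmentation ideal of $R$, and $\cP$ for the set of the $p+1$ subgroups of $\Delta$ of order $p$.

\section{Cohomology of bicyclic extensions}\label{sec:bicyclic}

In Sections~\ref{sec:bicyclic}--\ref{sec:construction} we fix a number field $F$, a finite Galois extension $F'/F$ containing $\mu_p$ with group $\Gamma$, and a finite set $\Sigma$ of places of $F$ containing those that divide $p\infty$ or ramify in $F'$. We let $M$ be a symplectic module over $F$ on which $G_{F'}$ acts trivially, and put $d=\dim M$. An \emph{auxiliary prime} is a prime of $F$ outside $\Sigma$ that splits completely in $F'$.

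\subsection{Review of global duality}
Let $T,T'$ be disjoint finite sets of auxiliary primes and let $L/F$ be finite. We write $\cH^T_{T'}(L)$ for the finite-dimensional space of classes in $H^1(L,M)$ that are unramified away from the places above $\Sigma\cup T$ and locally trivial at the places above $T'$. Empty sets are omitted from the notation. Thus $\cH^T(F)=H^1(G_T,M)$, where $G_T$ is the Galois group of the maximal extension of $F$ unramified outside $\Sigma\cup T$. Put
$$V(L)=\bigoplus_{w\mid\Sigma}H^1(L_w,M),$$
equipped with the sum of the local pairings, and let $\loc:H^1(L,M)\to V(L)$ be the localization map. Let $T_L$ be the set of primes of $L$ above $T$.

\begin{prop}\label{prop:duality}\
\begin{enumerate}
\item The spaces $\loc\cH^T_{T'}(L)$ and $\loc\cH^{T'}_T(L)$ are orthogonal complements in $V(L)$. In particular $\dim\loc\cH(L)=\frac12\dim V(L)$.
\item The integer $\dim\cH^T_{T'}(L)-\dim\cH^{T'}_T(L)$ differs from $d(|T_L|-|T'_L|)$ by at most $\dim V(L)$.
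\item The kernel of $H^2(G_T,M)\to\bigoplus_{v\in\Sigma\cup T}H^2(F_v,M)$ has dimension at most $\dim\cH(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (3) are Poitou--Tate duality (\cite[Thm.~I.4.10]{Milne}; see \cite[Thm.~2.3.4]{MR04} for the form of (1)). The kernel in (3) is dual to the corresponding kernel for $H^1$, which lies in $\cH(F)$. Part (2) is the Greenberg--Wiles formula \cite[Thm.~8.7.9]{NSW} for $\cH^T_{T'}(L)$. Each prime above $T$ contributes $d$, each prime above $T'$ contributes $-d$, and the places above $\Sigma$ together contribute $\frac12\dim V(L)$. The dual Selmer group is the kernel of $\loc$ on $\cH^{T'}_T(L)$.
\end{proof}

Let $k$ be a local field above an auxiliary prime, so that $H^1(k,M)=\Hom(G_k,M)$. We will use the following facts without comment. If $k'/k$ is totally ramified of degree $p$, then restriction maps $H^1(k,M)$ onto the unramified classes in $H^1(k',M)$. If $k'/k$ is unramified, then a class is unramified if and only if its restriction to $k'$ is.

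\subsection{Bicyclic extensions and their subfields}
Let $(T_t)_{t\in\cP}$ be disjoint finite sets of auxiliary primes, with union $T$.

\begin{defn}
A $\Delta$-extension $L/F$ has \emph{type $(T_t)$} if it is split completely at $\Sigma$, it is unramified outside $T$, and the inertia and decomposition groups at each $\fq\in T_t$ are both equal to $t$.
\end{defn}

Fix such an $L$, and let $L_t$ be the fixed field of $t$. In $L_t/F$ the primes of $T_t$ split, and those of $T\setminus T_t$ are totally ramified. For $L'=L$ or $L'=L_t$, let $S(L')$ be the space of classes in $\cH^T(F)$ whose restriction to $L'$ is locally trivial above $T$. Then $S(L_t)$ consists of the classes in $S(L)$ that are trivial at $T_t$.

\begin{lem}\label{lem:devissage}
Let $N$ be a finite $\Fp[\Gal(L'/F)]$-module. The space $\Theta(N)$ of classes in $H^1(G_T,M\otimes N)$ that are locally trivial at $T$ has dimension at most $\dim N\cdot\dim S(L')$.
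\end{lem}

\begin{proof}
If $N\ne0$ there is an exact sequence $0\to\Fp\to N\to N'\to0$. An element of the kernel of $\Theta(N)\to\Theta(N')$ is the image of some $x\in\cH^T(F)$. The map $M\to M\otimes N$ splits over $L'$, so $x\in S(L')$. Now use induction on $\dim N$.
\end{proof}

Shapiro's lemma identifies $\cH^T(L)$ with $H^1(G_T,M\otimes R)$ and $\cH^T(L_t)$ with $H^1(G_T,M\otimes R^t)$, compatibly with localization. The restriction maps are induced by the inclusions of invariants $\Fp=R^\Delta\subset R^t\subset R$.

\begin{lem}\label{lem:cyclic}
Restriction maps $\cH^{T\setminus T_t}_{T_t}(F)$ to $\cH_{T_t}(L_t)$, with kernel of dimension at most $d$ and cokernel of dimension at most $(p-1)\dim S(L_t)$.
\end{lem}

\begin{proof}
The kernel lies in $H^1(\Gal(L_t/F),M^{G_{L_t}})$, which has dimension at most $d$. A class $u\in\cH_{T_t}(L_t)$ is locally a restriction from $F_\fq$ at every $\fq\in T$, so it maps to $\Theta(R^t/R^\Delta)$. If its image is zero, then $u$ is the restriction of a class in $\cH^T(F)$, and that class is trivial at $T_t$ because these primes split. Apply Lemma~\ref{lem:devissage}.
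\end{proof}

\subsection{Comparison with the base field}
We need two comparisons. The first concerns the dimension of $\cH(L)$ when only two inertia groups occur.

\begin{prop}\label{prop:two}
Suppose that $T=T_0\cup T_1$, where $T_i=T_{t_i}$ for distinct $t_0,t_1\in\cP$. Then
$$\dim\cH(L)=\bigl(p|T_0|+(p-2)|T_1|\bigr)d+2\dim\cH^{T_1}_{T_0}(F)+O(1),$$
where the error is bounded in terms of $F$, $\Sigma$, $M$ and an upper bound for $\dim S(L)$.
\end{prop}

\begin{proof}
In this proof ``bounded'' is meant in the sense of the statement. Write $L_i=L_{t_i}$, $R_i=R^{t_i}$ and $J=R_0+R_1$, so that there is an exact sequence
\begin{equation}\label{eq:MV}
0\to\Fp\to R_0\oplus R_1\to J\to0.
\end{equation}
Abbreviate $H^1(G_T,M\otimes N)$ to $H(N)$, and $H^1(F_\fq,M\otimes N)$ to $H_\fq(N)$. The sum of the restrictions is a map
$$\rho:\cH^{T_0}(L_0)\oplus\cH^{T_1}(L_1)\to\cH(L).$$
The image of $H(\Fp)=\cH^T(F)$ in $H(R_0\oplus R_1)$ lies in the source of $\rho$. The maps $H(\Fp)\to H(R_0\oplus R_1)$ and $H(J)\to H(R)$ have bounded kernels. Hence $\dim\ker\rho=\dim\cH^T(F)+O(1)$.

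We claim that $\rho$ has bounded cokernel. Let $u\in\cH(L)$. At $\fq\in T_i$ its localization comes from $H_\fq(R_i)$, so $u$ maps to $\Theta(R/J)$. By Lemma~\ref{lem:devissage}, after imposing boundedly many linear conditions we may assume that $u$ lifts to some $u'\in H(J)$.

Let $\fq\in T_0$. Since $R=\Fp[t_0]\otimes\Fp[t_1]$, the map $J/R_0\to R/R_0$ is a split injection of $t_0$-modules, so $H_\fq(J/R_0)\to H_\fq(R/R_0)$ is injective. Therefore the localization of $u'$ comes from $H_\fq(R_0)$. The same holds with the indices exchanged, so the image of $u'$ in $H^2(G_T,M)$ under the connecting map of \eqref{eq:MV} is locally trivial at $T$. By Proposition~\ref{prop:duality}(3), such classes form a space of bounded dimension. After boundedly many further conditions we thus have $u=\res u_0+\res u_1$ with $u_i\in\cH^T(L_i)$. Above $T_0$ the classes $u$ and $\res u_0$ are unramified, as is the extension $L/L_1$; so $u_1\in\cH^{T_1}(L_1)$. Likewise $u_0\in\cH^{T_0}(L_0)$, which proves the claim.

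Finally, Proposition~\ref{prop:duality}(2) and Lemma~\ref{lem:cyclic} give, up to bounded errors,
\begin{align*}
\dim\cH^T(F)&=|T|d,\\
\dim\cH^{T_i}(L_i)&=p|T_i|d+\dim\cH^{T_{1-i}}_{T_i}(F),\\
\dim\cH^{T_0}_{T_1}(F)&=\dim\cH^{T_1}_{T_0}(F)+(|T_0|-|T_1|)d.
\end{align*}
The formula follows.
\end{proof}

The second comparison concerns the image of $\cH(L)$ in $V(L)$. Choosing a place of $L$ above each place of $\Sigma$ identifies $V(L)$ with $V(F)\otimes R$ and $V(L_t)$ with $V(F)\otimes\Fp[\Delta/t]$. For a subspace $Y\subseteq V(F)$, put
$$\widetilde Y=Y\otimes I^{p-1}+V(F)\otimes I^p\subseteq V(L).$$
We have $R\simeq\Fp[x,y]/(x^p,y^p)$, so $\dim I^{p-1}/I^p=p$ and $\dim I^p=p(p-1)/2$. Using a basis of $R$ adapted to $I^p\subset I^{p-1}$, we see that for every subspace $U\subseteq V(F)$,
\begin{equation}\label{eq:tilde}
\dim\bigl(\widetilde Y\cap(U\otimes R)\bigr)=p\dim(Y\cap U)+\tfrac12p(p-1)\dim U.
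\end{equation}

\begin{prop}\label{prop:all}
Put $Y_t=\loc\cH^{T_t}_{T\setminus T_t}(F)$. Suppose that $\dim S(L_t)\le C$ and $\dim Y/(Y\cap Y_t)\le C$ for all $t\in\cP$. Then $\widetilde Y\cap\loc\cH(L)$ has codimension at most $p(p+1)C$ in $\widetilde Y$.
\end{prop}

\begin{proof}
Let $X_t=\loc\cH^{T_t}(L_t)$. By Proposition~\ref{prop:duality}(1) we have $X_t^\perp=\loc\cH_{T_t}(L_t)$ and $Y_t^\perp=\loc\cH^{T\setminus T_t}_{T_t}(F)$. So Lemma~\ref{lem:cyclic} shows that $\res(Y_t^\perp)$ has codimension at most $(p-1)C$ in $X_t^\perp$. Hence $X_t^\perp\cap\res(Y^\perp)$ has codimension at most $pC$ in $X_t^\perp$. Taking orthogonal complements, we find that $X_t$ contains a subspace of codimension at most $pC$ in $\cores^{-1}(Y)$. Here $\cores:V(L_t)\to V(F)$ is the adjoint of restriction, and is induced by the augmentation of $\Fp[\Delta/t]$.

Restriction takes $\cH^{T_t}(L_t)$ into $\cH(L)$, and takes $\cores^{-1}(Y)$ onto
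$$Y\otimes N_tR+V(F)\otimes N_tI,\qquad N_t=\sum_{\sigma\in t}\sigma.$$
It therefore suffices to check that $\sum_tN_tR=I^{p-1}$. If $\sigma$ generates $t$, then $N_t=(\sigma-1)^{p-1}$. So the images of the $N_t$ in $I^{p-1}/I^p$ include the forms $(x+by)^{p-1}$ for all $b\in\Fp$. These span $I^{p-1}/I^p$, because the Vandermonde determinant and the coefficients $\binom{p-1}{j}$ are nonzero. We conclude by Nakayama's lemma.
\end{proof}

\section{Auxiliary primes}\label{sec:primes}

\subsection{Residue symbols}
Put $\Lambda=\Fp[\Gamma]$. Each auxiliary prime $\fq$ that we use comes with a choice of prime $\fQ$ of $F'$ above it, so that $F_\fq=F'_\fQ$. It also comes with a uniformizer $\pi_\fq$ of $F_\fq$, and a unit $\eps_\fq$ of $F_\fq$ that is not a $p$th power.

By class field theory, the restriction of $x\in H^1(F,M)$ to $F'$ is a $\Gamma$-equivariant homomorphism from the id\`ele class group of $F'$ to $M$, which we again call $x$. The class $x$ is unramified at $\fq$ if and only if $x(\eps_\fq)=0$. It is trivial at $\fq$ if and only if moreover $x(\pi_\fq)=0$. We fix an isomorphism $\mu_p\simeq\Fp$ over $F'$, and write $\kappa_\beta$ for the Kummer character of $\beta\in F'^\times$.

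The Chebotarev theorem for ray class fields of $F'$ has the following consequence.
\begin{itemize}
\item[(D)] Let $T$ be a finite set of auxiliary primes, and prescribe a class in $F'^\times_w/(F'^\times_w)^p$ for each place $w$ of $F'$ above $\Sigma\cup T$. Then there is $\beta\in F'^\times$ lying in these classes whose divisor away from $\Sigma\cup T$ is a single prime $\fQ$, lying above an auxiliary prime.
\end{itemize}

We call $\fq$ \emph{principal} if $\pi_\fq$ is an element of $F'$ that is a $p$th power at every place above $\Sigma$ and has divisor $\fQ$ away from $\Sigma$. For principal $\fq$ and any auxiliary prime $\fr$, with chosen prime $\fR$ above it, define $b_{\fq\fr}=\sum_\gamma a_\gamma\gamma\in\Lambda$ by requiring
$$\pi_\fq\equiv\gamma(\eps_\fr)^{a_\gamma}\quad\text{modulo $p$th powers in }F'_{\gamma\fR}.$$
If $\fr=\fq$, the term $\gamma=1$ is omitted.

\begin{lem}\label{lem:symbols}
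Let $T$ be a finite set of auxiliary primes.
\begin{enumerate}
\item There is a principal $\fq\notin T$ for which the $b_{\fq\fr}$, $\fr\in T$, take any prescribed values.
\item If $\fq\ne\fr$ are principal and $b_{\fq\fr}$ is zero (resp.\ lies in $\Fp^\times$), then the same is true of $b_{\fr\fq}$.
\item If $\fq\in T$ is principal and $x\in\cH^T(F)$, then
$$x(\pi_\fq)+\sum_{\fr\in T}b_{\fq\fr}\,x(\eps_\fr)=0.$$
\item If all primes in $T$ are principal, then $x\mapsto(x(\eps_\fr))_{\fr\in T}$ is an isomorphism $\cH^T(F)/\cH(F)\to M^T$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (D). For (2), the only possibly nontrivial Hilbert symbols of the pair $(\pi_\fq,\gamma\pi_\fr)$ are at $\fQ$ and $\gamma\fR$. By the product formula, $\pi_\fq$ is a $p$th power at $\gamma\fR$ if and only if $\pi_\fr$ is a $p$th power at $\gamma^{-1}\fQ$. Part (3) says that $x$ kills the principal id\`ele $\pi_\fq$. For (4), injectivity is clear. If $m\in M$, then $\cores_{F'/F}(\kappa_{\pi_\fr}\otimes m)$ lies in $\cH^{\{\fr\}}(F)$, and its value at $\eps_\fr$ is $m$ times the nonzero scalar $\kappa_{\pi_\fr}(\eps_\fr)$.
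\end{proof}

\begin{lem}\label{lem:exists}
Let $(T_t)_{t\in\cP}$ be disjoint finite sets of auxiliary primes, at least two of them nonempty. After adding one auxiliary prime to each nonempty $T_t$, there is a $\Delta$-extension $L/F$ of type $(T_t)$ such that $\pi_\fq$ is a local norm for every $\fq\in T=\bigcup_tT_t$. For this extension,
$$S(L)=\{x\in\cH^T(F):x(\pi_\fq)=0\text{ for all }\fq\in T\}.$$
\end{lem}

\begin{proof}
For each nonempty $T_t$ in turn, we enlarge $T_t$ and construct an $\Fp$-valued id\`ele class character $\chi_t$ of $F$. It will be unramified outside $T_t$ and trivial at $\Sigma\cup(T\setminus T_t)$, and at each $\fq\in T_t$ it will be ramified with $\chi_t(\pi_\fq)=0$. Here $T$ includes the primes added so far.

Apply (D), prescribing the class of $-\pi_\fq$ at $\fQ$ for $\fq\in T_t$, and the trivial class at every other place above $\Sigma\cup T$. We obtain an element $\beta$ and a new auxiliary prime $\fr$. Let $\chi_t$ be the restriction of $\kappa_\beta$ to the id\`eles of $F$. It is ramified at $\fr$; we add $\fr$ to $T_t$ and choose $\pi_\fr$ in the kernel of $\chi_t$. Since the Hilbert symbol $(-\pi_\fq,\pi_\fq)$ is trivial, $\chi_t$ has the required properties.

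We must also check that each character $\chi_s$ constructed earlier is trivial at $\fr$. It is unramified there, and it kills the principal id\`ele $N_{F'/F}\beta$. This element is a $p$th power at $\Sigma\cup(T\setminus T_t)$ and a unit outside $\Sigma\cup T$, while $\chi_s$ is trivial at $T_t\setminus\{\fr\}$. So $\chi_s$ kills its component at $\fr$, which is a uniformizer.

Let $L$ be cut out by $\sum_t\chi_t\sigma_t$, where $\sigma_t$ generates $t$. The local norm group at $\fq\in T$ is generated by $\pi_\fq$ and the $p$th powers, which gives the description of $S(L)$.
\end{proof}

\subsection{Chains}
A \emph{chain} is a sequence $\fp_1,\dots,\fp_n$ of distinct principal primes with $b_{\fp_{i+1}\fp_i}=1$, and $b_{\fp_j\fp_i}=0$ for $j>i+1$. Lemma~\ref{lem:symbols}(1) provides chains of any length. Put $d_i=b_{\fp_i\fp_i}\in\Lambda$ and $u_i=b_{\fp_i\fp_{i+1}}$. We have $u_i\in\Fp^\times$ by Lemma~\ref{lem:symbols}(2), but we have no control over $d_i$.

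Suppose that $T$ contains the chain and a further prime $\fp_0$, not necessarily principal. We say that the chain is \emph{attached to $\fp_0$} in $T$ if $b_{\fp_1\fp_0}\in\Fp^\times$, and $b_{\fp_i\fr}=0$ for every other pair consisting of an index $i\ge1$ and a prime $\fr\in T$ outside the chain. In that case, for $x\in\cH^T(F)$, put
$$m_0=b_{\fp_1\fp_0}x(\eps_{\fp_0}),\qquad m_i=x(\eps_{\fp_i})\quad(1\le i\le n),\qquad m_{n+1}=0.$$
Taking any $u_n\in\Fp^\times$, we obtain from Lemma~\ref{lem:symbols}(3) the recurrence
\begin{equation}\label{eq:chain}
-x(\pi_{\fp_i})=m_{i-1}+d_im_i+u_im_{i+1}\qquad(1\le i\le n).
\end{equation}
If the left sides all vanish and two consecutive $m_i$ are zero, then all the $m_i$ are zero.

Call a chain \emph{blocking} if, in any $\Lambda$-module, every solution of
$$m_{i-1}+d_im_i+u_im_{i+1}=0\quad(1\le i\le n),\qquad m_{n+1}=0$$
has $m_0=0$.

\begin{lem}\label{lem:blocking}
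Every sufficiently long chain has a nonempty segment of consecutive primes that is a blocking chain.
\end{lem}

\begin{proof}
The equations can be written as
$$\begin{pmatrix}m_{i-1}\\m_i\end{pmatrix}=P_i\begin{pmatrix}m_i\\m_{i+1}\end{pmatrix},\qquad P_i=\begin{pmatrix}-d_i&-u_i\\1&0\end{pmatrix}\in\mathrm{GL}_2(\Lambda).$$
This group is finite, so two of the products $P_1\cdots P_j$ coincide. After renumbering we have $P_1\cdots P_{n+1}=1$, where $n\ge1$ since $P_1\ne1$. A solution for the segment $\fp_1,\dots,\fp_n$ then satisfies
$$P_{n+1}\begin{pmatrix}m_0\\m_1\end{pmatrix}=\begin{pmatrix}m_n\\0\end{pmatrix},$$
and the second row says that $m_0=0$.
\end{proof}

\section{Extensions with prescribed cohomology}\label{sec:construction}

\subsection{Prescribing the dimension}

\begin{prop}\label{prop:dimension}
Let $Z$ be a finite $\Lambda$-module and $n$ a positive integer. There exist an integer $r\ge n$ and a $\Delta$-extension $L/F$, split completely at $\Sigma$, such that for every symplectic module $M$ on which $G_{F'}$ acts trivially,
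$$\dim\cH(L)=r\dim M+2\dim\Hom_\Lambda(Z,M)+O(1).$$
The error is bounded in terms of $F$, $\Sigma$ and $M$, independently of $Z$ and $n$.
\end{prop}

\begin{proof}
A presentation of $Z$ gives an $a\times b$ matrix $(c_{ij})$ over $\Lambda$ such that $\Hom_\Lambda(Z,M)$ is the kernel of $(c_{ij}):M^b\to M^a$ for every $M$. We may assume that $a\ge n$ and $b\ge1$.

Using Lemmas~\ref{lem:symbols} and~\ref{lem:blocking}, choose $a+b$ disjoint blocking chains such that all symbols between different chains vanish. Then choose principal primes $\fr_1,\dots,\fr_b,\fq_1,\dots,\fq_a$ in this order, one for each chain; we call these the main primes. We require each main prime to have symbol $1$ against the first prime of its own chain, and symbol $0$ against all other primes in the chains. We also require $b_{\fq_i\fr_j}=c_{ij}$. Let $T_0$ consist of the $\fq_i$ and their chains, let $T_1$ consist of the $\fr_j$ and their chains, and put $T=T_0\cup T_1$. By Lemma~\ref{lem:symbols}(2), each chain is attached in $T$ to its main prime.

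Suppose that $x\in\cH^T(F)$ kills $\pi_\fq$ for all $\fq\in T$. As the chains are blocking, $x$ is unramified at all main primes. Lemma~\ref{lem:symbols}(3), applied to a main prime, now shows that $x$ is unramified at the first prime of its chain. So $m_0=m_1=0$ in each chain, and $x\in\cH(F)$.

Apply Lemma~\ref{lem:exists} with $T_0$ and $T_1$ assigned to two distinct elements of $\cP$. This adds two primes and produces a field $L$, independent of $M$, with $\dim S(L)\le\dim\cH(F)+2d$. The two added primes change the right side of the formula in Proposition~\ref{prop:two} by a bounded amount, so we may evaluate it without them. The matrix $(b_{\fq\fr})_{\fq\in T_0,\fr\in T_1}$ is $(c_{ij})$ bordered by zeros. By Lemma~\ref{lem:symbols}(3) and (4),
$$\dim\cH^{T_1}_{T_0}(F)=\dim\cH(F)+\dim\Hom_\Lambda(Z,M)+(|T_1|-b)d.$$
The result follows with $r=p|T|-2b\ge2a$.
\end{proof}

\subsection{Prescribing the local image}
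The finite ring $\cE=\End_\Gamma(M)$ acts on $V(F)$. It is closed under taking adjoints for the pairing on $M$, so the orthogonal complement of an $\cE$-submodule of $V(F)$ is an $\cE$-submodule. We regard $H^1(\Gamma,M)$ as a subspace of $\cH(F)$.

We use another form of the Chebotarev theorem.
\begin{itemize}
\item[(C)] Let $\Omega\supseteq F'$ be a finite Galois extension of $F$, and $U\subseteq H^1(F,M)$ a finite subgroup. There is a nonempty finite set of auxiliary primes, split completely in $\Omega$ and avoiding any given finite set, such that every class in $U$ that is trivial at these primes lies in $H^1(\Gal(\Omega/F),M)$.
\end{itemize}

The next lemma is a variant of the usual construction of global classes with given local components (\emph{cf.}~\cite[\S IX.2]{NSW}). We will apply it to obtain several classes with the same local components, an idea that also appears in \cite{KLR}.

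\begin{lem}\label{lem:classes}
Let $Y\subseteq V(F)$ be an $\cE$-submodule orthogonal to itself and to $\loc H^1(\Gamma,M)$. Let $y_1,\dots,y_n\in Y$, and let $Q_0$ be a finite set of auxiliary primes. There are finite sets $Q_1,\dots,Q_n$ of auxiliary primes, disjoint from each other and from $Q_0$, and classes $z_i\in\cH^{Q_i}(F)$, such that $\loc z_i=y_i$ and $z_i$ is trivial at $Q_j$ whenever $0\le j\le n$ and $j\ne i$.
\end{lem}

\begin{proof}
We argue by induction on $n$, requiring in addition that the $z_i(\eps_\fq)$ for $\fq\in Q_i$ span $M$. Suppose that $z_1,\dots,z_{n-1}$ have been found. Let $Q=Q_0\cup\dots\cup Q_{n-1}$, and let $\Omega$ be the extension of $F'$ cut out by these classes. The map
$$(z_1,\dots,z_{n-1}):\Gal(\Omega/F')\to M^{n-1}$$
is an isomorphism of $\Gamma$-modules, since inertia at $Q_i$ generates the $i$th factor. Inflation--restriction gives
$$H^1(\Gal(\Omega/F),M)=H^1(\Gamma,M)+\sum_{i<n}\cE z_i.$$
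The image of this space under $\loc$ is therefore orthogonal to $y_n$.

Choose a set $Q'$ of $d$ new auxiliary primes that split completely in $\Omega$. Define a tuple $\xi$ of local classes at $\Sigma\cup Q\cup Q'$ as follows. At $\Sigma$ it is $y_n$, at $Q$ it is zero, and at $Q'$ it consists of classes whose values on the $\eps_\fq$ form a basis of $M$. Choose a further set $Q''$ of new primes by applying (C) to $\Omega$ and $U=\cH^{Q\cup Q'}(F)$.

Every class in $\cH^{Q\cup Q'}_{Q''}(F)$ lies in $H^1(\Gal(\Omega/F),M)$. It is thus trivial at $Q'$, and orthogonal to $\xi$. By Proposition~\ref{prop:duality}(1), with $\Sigma\cup Q\cup Q'$ in place of $\Sigma$, the tuple $\xi$ is the localization of a class $z_n\in\cH^{Q\cup Q'\cup Q''}(F)$. Put $Q_n=Q'\cup Q''$. The earlier classes are trivial at $Q_n$, because these primes split completely in $\Omega$.
\end{proof}

\begin{prop}\label{prop:image}
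Put $C=\dim H^1(\Gamma,M)+(p+1)d$. For every $\cE$-submodule $Y\subseteq V(F)$ with $Y\subseteq Y^\perp$, there is a $\Delta$-extension $L/F$, split completely at $\Sigma$, such that $\widetilde Y\cap\loc\cH(L)$ has codimension at most $p(p+1)C$ in $\widetilde Y$.
\end{prop}

\begin{proof}
The $\cE$-module $Y'=Y\cap(\loc H^1(\Gamma,M))^\perp$ has codimension at most $\dim H^1(\Gamma,M)$ in $Y$. By (C), choose a nonempty $Q_0$ with $\cH_{Q_0}(F)=H^1(\Gamma,M)$. Apply Lemma~\ref{lem:classes} to a list consisting of one copy of a basis of $Y'$ for each $t\in\cP$. Group the resulting sets $Q_i$ according to $t$, and add $Q_0$ to one of the groups. This gives disjoint sets $T^0_t$, with union $T^0\supseteq Q_0$, such that
$$Y'\subseteq\loc\cH^{T^0_t}_{T^0\setminus T^0_t}(F)\qquad\text{for all }t\in\cP.$$

Using Lemma~\ref{lem:symbols}(1) and (2), enlarge $T^0$ to a set $T$ by attaching a chain $\fp_1,\dots,\fp_{2p+3}$ to each $\fp_0\in T^0$. Distribute the new primes among sets $T_t\supseteq T^0_t$ as follows. Put $\fp_1$ in the same set as $\fp_0$. Split $\fp_2,\dots,\fp_{2p+3}$ into $p+1$ consecutive pairs, and put one pair in each $T_t$. We make two observations.

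First, let $z\in\cH^{T^0_t}_{T^0\setminus T^0_t}(F)$. By \eqref{eq:chain}, it is trivial at $\fp_i$ for $i\ge2$, and it is trivial at $\fp_1$ unless $\fp_0\in T^0_t$. Thus $z$ is trivial at $T\setminus T_t$, and so $Y'\subseteq\loc\cH^{T_t}_{T\setminus T_t}(F)$.

Second, suppose that $x\in\cH^T(F)$ kills $\pi_\fq$ for all $\fq\in T$ and is trivial at $T_t$. In each chain two consecutive $m_i$ vanish, so they all do, including $m_0$. Thus $x$ is trivial at all of $T$, and $x\in\cH_{Q_0}(F)=H^1(\Gamma,M)$.

Now let $L$ be given by Lemma~\ref{lem:exists}, which adds $p+1$ primes. By the second observation, $\dim S(L_t)\le C$. The classes in the first observation are unramified at the added primes, so triviality at those primes imposes at most $(p+1)d$ linear conditions on them. The hypotheses of Proposition~\ref{prop:all} therefore hold.
\end{proof}

\section{The main results}\label{sec:main}

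\subsection{The global setting}
Let $K$ be a number field.

\begin{defn}
A \emph{Selmer module} over $K$ is a symplectic module $M$ together with a subspace $\cL(k)=\cL(k)^\perp$ of $H^1(k,M)$ for each local field $k$ over $K$. These subspaces are required to be compatible with isomorphisms of extensions of $K_v$. For all but finitely many $v$, we also require $\cL(k)$ to be the unramified subspace for every $k/K_v$.

An \emph{isomorphism} of Selmer modules is a $G_K$-isomorphism that identifies all the subspaces $\cL(k)$; it need not preserve the pairings.
\end{defn}

For $L/K$ finite, the Selmer group of $(M,\cL)$ over $L$ is the space of classes in $H^1(L,M)$ that lie in $\cL(L_w)$ at every place $w$.

\begin{thm}\label{thm:selmer}
Let $(M,\cL)$ and $(M',\cL')$ be Selmer modules over $K$, and let $\delta(L)$ be the difference of the dimensions of their Selmer groups over $L$.
\begin{enumerate}
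\item If the Galois modules $M$ and $M'$ are not isomorphic, then $\delta(L)$ is unbounded as $L$ runs through the $(\Z/p)^2$-extensions of $K$.
\item If the Galois modules are isomorphic but the Selmer modules are not, then there is $c>0$ such that $|\delta(L)|\ge c[L:K]$ for fields $L$ of arbitrarily large degree.
\end{enumerate}
In particular, $\delta$ is bounded if and only if the Selmer modules are isomorphic, and in that case it is identically zero.
\end{thm}

The growth rate in (2) is the largest possible, since the two Selmer groups then differ only in local conditions of total dimension $O([L:K])$. We prove the theorem in \S\ref{subsec:proofs}.

\subsection{The local setting}
Let $k/\Q_p$ be finite, and let $\cG$ be a finite flat commutative group scheme of order $n$ over $\cO=\cO_k$. A $\cG$-torsor is finite over $\cO$, so it has an $\cO$-point as soon as it has a $k$-point. Hence $H^1(\cO,\cG)\to H^1(k,\cG)$ is injective. The Euler characteristic formula of Mazur and Roberts (\cite{MazurRoberts}; see also \cite[\S III.1]{Milne}) states that
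\begin{equation}\label{eq:euler}
\bigl(\#H^1(\cO,\cG)/\#\cG(\cO)\bigr)^n=[\cO:\disc\cG],
\end{equation}
where $\disc\cG$ is the discriminant ideal of the affine algebra of $\cG$.

\begin{proof}[Proof of Theorem~\ref{ithm:local}]
Necessity is clear. Suppose that $f:\cG_k\to\cG'_k$ takes $H^1(\cO,\cG)$ into $H^1(\cO,\cG')$. Following Raynaud \cite[\S2]{Raynaud}, let $\cG_f$ be the scheme-theoretic closure of the graph of $f$ in $\cG\times\cG'$. It is a finite flat subgroup scheme, with finite flat quotient $\mathcal Q$. The projection $\cG_f\to\cG$ is an isomorphism on generic fibres, and it suffices to prove that it is an isomorphism.

Let $x\in H^1(\cO,\cG)$. The class $(x,f(x))\in H^1(\cO,\cG\times\cG')$ maps to zero in $H^1(k,\mathcal Q)$, and hence in $H^1(\cO,\mathcal Q)$. So it comes from $H^1(\cO,\cG_f)$. This shows that the injection $H^1(\cO,\cG_f)\to H^1(\cO,\cG)$ is onto. We also have $\cG_f(\cO)=\cG(k)=\cG(\cO)$. By \eqref{eq:euler}, the affine algebras of $\cG$ and $\cG_f$ have the same discriminant. They are orders in the same \'etale $k$-algebra, one contained in the other, so they are equal.
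\end{proof}

If $\mathcal A$ is an abelian scheme over $\cO$ with generic fibre $A$, then $H^1(\cO,\mathcal A)=0$ by smoothness and Lang's theorem. Therefore
\begin{equation}\label{eq:kummer}
\cL_A(k)=H^1(\cO,\mathcal A[p]).
\end{equation}

\begin{prop}\label{prop:elliptic}
Suppose that $p\ge5$, and let $E_1,E_2$ be elliptic curves over $K$. A $G_K$-isomorphism $\varphi:E_1[p]\to E_2[p]$ is Kummer compatible if and only if the curves have potentially multiplicative reduction at the same primes and $\varphi$ satisfies conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{ithm:elliptic}.
\end{prop}

\begin{proof}
The two forms of condition (2) are equivalent by faithfully flat base change. There is nothing to check at the archimedean places, as $p$ is odd. Let $k$ be a nonarchimedean local field and $E$ an elliptic curve over $k$. If $E$ has split multiplicative reduction, with canonical subgroup $C_E$, then $\cL_E(k)$ is the image of $H^1(k,C_E)$, by the Tate parametrization. If $E$ has good reduction, then $\cL_E(k)$ is the unramified subspace when the residue characteristic is not $p$, and is given by \eqref{eq:kummer} when it is $p$.

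Suppose that the conditions hold. By these descriptions, $\varphi$ identifies the Kummer images over $k'=k(E_1[12],E_2[12])$, where each curve has good or split multiplicative reduction. The degree $[k':k]$ has no prime factor other than $2$ and $3$. So $H^1(k,E_i)[p]$ injects into $H^1(k',E_i)$, and $\cL_{E_i}(k)$ is the preimage of $\cL_{E_i}(k')$. Hence $\varphi$ is Kummer compatible.

Conversely, suppose that $\varphi$ is Kummer compatible. Let $v$ be a prime of $K$, and take $k=K_v(E_1[12p],E_2[12p])$, so that $H^1(k,E_i[p])=\Hom(G_k,E_i[p])$. If $E_i$ has multiplicative reduction over $k$, then $\cL_{E_i}(k)=\Hom(G_k,C_{E_i})$. If it has good reduction, then $\cL_{E_i}(k)$ contains every unramified homomorphism, because $H^1(k^{\mathrm{ur}}/k,E_i(k^{\mathrm{ur}}))=0$. So the images of the homomorphisms in $\cL_{E_i}(k)$ span $C_{E_i}$ in the first case and $E_i[p]$ in the second. It follows that the curves have the same potential reduction type at $v$, and that (1) holds. Condition (2) follows from \eqref{eq:kummer} and Theorem~\ref{ithm:local}, applied to $\varphi$ and $\varphi^{-1}$.
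\end{proof}

\subsection{The proofs}\label{subsec:proofs}
We begin with two lemmas. The first uses the counting argument of Lov\'asz \cite{Lovasz}.

\begin{lem}\label{lem:count}
Let $\cE$ be a finite $\Fp$-algebra.
\begin{enumerate}
\item Let $M,M'$ be finite $\cE$-modules. If $\dim\Hom_\cE(Z,M)=\dim\Hom_\cE(Z,M')$ for all finite $\cE$-modules $Z$, then $M\simeq M'$.
\item Let $V$ be a finite $\cE$-module, and $U,U'\subseteq V$ two $\Fp$-subspaces of dimension $r$. If $\dim(D\cap U^r)=\dim(D\cap U'^r)$ for every $\cE$-submodule $D\subseteq V^r$, then $U'=uU$ for some $u\in\cE^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), sort homomorphisms by their kernels. By induction on $\dim Z$, there are as many injections $Z\to M$ as injections $Z\to M'$. So each of $M,M'$ embeds in the other.

For (2), let $\ell\in V^r$ be a tuple forming a basis of $U$. Taking $D=\mathfrak a\ell$ shows that for every left ideal $\mathfrak a$ of $\cE$,
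$$\#\{e\in\mathfrak a:eU\subseteq U\}=\#\{e\in\mathfrak a:eU\subseteq U'\}.$$
By induction on $\dim\mathfrak a$, the same equality holds if we count only those $e$ with $\cE e=\mathfrak a$. For $\mathfrak a=\cE$ these are the units, and the left side counts $e=1$.
\end{proof}

\begin{lem}\label{lem:field}
Let $K'/K$ be a finite Galois extension, and $\Sigma_K$ a finite set of places of $K$. For $v\in\Sigma_K$ let $\mathcal K_v$ be \'etale $K_v$-algebras, all of the same positive degree. There is a number field $F\supseteq K$, linearly disjoint from $K'$, with $F\otimes_KK_v\simeq\mathcal K_v$ for all $v\in\Sigma_K$.
\end{lem}

\begin{proof}
Each $\mathcal K_v$ is defined by a monic separable polynomial. Approximate these by a monic polynomial over $K$ that is Eisenstein at a further prime unramified in $K'$, and apply Krasner's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selmer}]
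Let $K'$ be the extension of $K$ cut out by $M$, $M'$ and $\mu_p$, and let $\Gamma=\Gal(K'/K)$. Choose a finite set $\Sigma_K$ of places of $K$, containing those that divide $p\infty$ or ramify in $K'$, outside which $\cL$ and $\cL'$ are always the unramified subspaces.

For (1), suppose that $\delta$ is bounded on $\Delta$-extensions. Apply Proposition~\ref{prop:dimension} with $F=K$, $F'=K'$ and $\Sigma=\Sigma_K$. For either module, the Selmer group over $L$ has codimension at most $p^2\dim V(K)$ in $\cH(L)$. So
$$r(\dim M-\dim M')+2\bigl(\dim\Hom_\Lambda(Z,M)-\dim\Hom_\Lambda(Z,M')\bigr)$$
is bounded over all pairs $(Z,r)$ arising in that proposition. Taking $Z=0$ and letting $n$ grow gives $\dim M=\dim M'$. Replacing $Z$ by $Z^m$ and letting $m$ grow then shows that the second term vanishes for every $Z$. By Lemma~\ref{lem:count}(1), we have $M\simeq M'$.

For (2), identify the Galois modules $M$ and $M'$, and put $\cE=\End_\Gamma(M)$. For each $u\in\cE^\times$ there is a local field $k_u$ with $u\cL(k_u)\ne\cL'(k_u)$, and it necessarily lies above a place in $\Sigma_K$. Choose \'etale algebras $\mathcal K_v$ for $v\in\Sigma_K$, of a common degree $e$, having all the $k_u$ among their factors. With $k$ running through the factors of all the $\mathcal K_v$, put
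$$V_0=\bigoplus_kH^1(k,M),\qquad U=\bigoplus_k\cL(k),\qquad U'=\bigoplus_k\cL'(k).$$
Then $U$ and $U'$ both have dimension $r=\frac12\dim V_0$, and no unit of $\cE$ takes $U$ to $U'$. By Lemma~\ref{lem:count}(2), there is an $\cE$-submodule $D\subseteq V_0^r$ with
$$\eta:=\dim(D\cap U^r)-\dim(D\cap U'^r)\ne0.$$

We use the pairing on $V_0$ that comes from $M$, so that $U^\perp=U$. The pairing of $M'$ differs from that of $M$ by some $u_0\in\cE^\times$, so $U'^\perp=u_0U'$. As $D$ is stable under $u_0$, we get
\begin{align*}
\dim(D^\perp\cap U'^r)&=r^2-\dim D+\dim\bigl(D\cap(U'^\perp)^r\bigr)\\
&=r^2-\dim D+\dim(D\cap U'^r).
\end{align*}
The same formula holds for $U$. Therefore
$$\dim(D^\perp\cap U^r)-\dim(D^\perp\cap U'^r)=\eta.$$

Now let $m\ge1$ and $N=2rm+1$. By Lemma~\ref{lem:field}, choose $F$ linearly disjoint from $K'$ with $F\otimes_KK_v\simeq\mathcal K_v^N$ for $v\in\Sigma_K$. Let $F'=FK'$, and let $\Sigma$ be the set of places of $F$ above $\Sigma_K$. We have $\Gal(F'/F)=\Gamma$, so the ring $\cE$ and the constant $C$ of Proposition~\ref{prop:image} do not depend on $m$. Moreover $V(F)=V_0\otimes\Fp^N$, where $\Fp^N$ has its standard bilinear form. The two sets of local conditions at $\Sigma$ are $U_F=U\otimes\Fp^N$ and $U'_F=U'\otimes\Fp^N$.

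The space $\Fp^N$ has totally isotropic subspaces $W,W'$ of dimension $rm$ that are perfectly paired with each other. For odd $p$, this holds for any nondegenerate quadratic space of dimension $2rm+1$. For $p=2$, the form is nondegenerate and alternating on the hyperplane of vectors with sum zero. Use dual bases of $W$ and $W'$ to identify each of $V_0\otimes W$ and $V_0\otimes W'$ with $(V_0^r)^m$, and put
$$Y=D^m\oplus(D^\perp)^m\subseteq(V_0\otimes W)\oplus(V_0\otimes W').$$
This is an $\cE$-submodule of $V(F)$ with $Y\subseteq Y^\perp$, and
$$\dim Y=\tfrac12\dim V(F)-r,\qquad\dim(Y\cap U_F)-\dim(Y\cap U'_F)=2m\eta.$$

Let $L/F$ be given by Proposition~\ref{prop:image}, and put $X=\loc\cH(L)$. Proposition~\ref{prop:duality}(1) gives $\dim X=\frac12p^2\dim V(F)$, and \eqref{eq:tilde} applied to the whole of $V(F)$ gives $\dim\widetilde Y=\dim X-pr$. So $X\cap\widetilde Y$ has codimension at most $p(p+1)C+pr$ in both $X$ and $\widetilde Y$.

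The two Selmer groups over $L$ are the preimages in $\cH(L)$ of $U_F\otimes R$ and $U'_F\otimes R$. Hence, with errors bounded independently of $m$,
\begin{align*}
\delta(L)&=\dim\bigl(X\cap(U_F\otimes R)\bigr)-\dim\bigl(X\cap(U'_F\otimes R)\bigr)\\
&=\dim\bigl(\widetilde Y\cap(U_F\otimes R)\bigr)-\dim\bigl(\widetilde Y\cap(U'_F\otimes R)\bigr)+O(1)\\
&=2pm\eta+O(1),
\end{align*}
where the last step is \eqref{eq:tilde}. Since $[L:K]=p^2e(2rm+1)$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:global}]
By Tate duality \cite[\S I.3]{Milne}, the subspaces $\cL_A(k)$ and $\cL_{A^\vee}(k)$ are orthogonal complements for the pairing induced by the Weil pairing $e_p$. They are the unramified subspaces at good primes not dividing $p$. A polarization of degree prime to $p$ therefore makes $(A[p],\cL_A)$ a Selmer module, and the equivalence of (1)--(3) follows from Theorem~\ref{thm:selmer}.

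In general, $(A\times A^\vee)[p]$ with its Kummer images is a Selmer module for the pairing
$$\bigl((a,a'),(b,b')\bigr)\mapsto e_p(a,b')\,e_p(b,a')^{-1}.$$
So it suffices to show that $s_p(A/L)-s_p(A^\vee/L)$ is bounded. The Greenberg--Wiles formula gives
$$\frac{\#\Sel_p(A/L)}{\#\Sel_p(A^\vee/L)}=\frac{\#A(L)[p]}{\#A^\vee(L)[p]}\prod_w\frac{\#\bigl(A(L_w)/pA(L_w)\bigr)}{\#A(L_w)[p]}.$$
If $g$ is the dimension of the variety $A$, the factor at $w$ is $|p|_w^{-g}$ for the normalized absolute value. The product over $w$ is thus $1$, and the difference is at most $2g$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:elliptic}]
If $\chi$ cuts out the quadratic extension $L'/L$ and $p$ is odd, then $s_p(E_i/L')=s_p(E_i/L)+s_p(E_i^\chi/L)$. So the curves are companions over every finite extension of $K$ if and only if $s_p(E_1/L)=s_p(E_2/L)$ for all $L$. Now apply Theorem~\ref{ithm:global} and Proposition~\ref{prop:elliptic}.
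\end{proof}

For $p=3$, the same argument shows that companionship over all finite extensions is equivalent to the existence of a Kummer compatible isomorphism. The following form of the criterion also covers $p=2$.

\begin{cor}\label{cor:twists}
Let $p$ be any prime. Elliptic curves $E_1,E_2$ over $K$ are $p$-Selmer companions over every number field containing $K$ if and only if some $G_K$-isomorphism $E_1[p]\to E_2[p]$ takes $\cL_{E_1^\chi}(k)$ onto $\cL_{E_2^\chi}(k)$ for every local field $k$ over $K$ and every character $\chi:G_k\to\{\pm1\}$.
\end{cor}

\begin{proof}
Sufficiency is clear. Suppose that the curves are companions over every finite extension, but that each of the finitely many $G_K$-isomorphisms $\varphi$ fails for some pair $(k_\varphi,\chi_\varphi)$. By Lemma~\ref{lem:field}, there is a field $F$, linearly disjoint from $K(E_1[p],E_2[p])$, having the $k_\varphi$ as its completions at distinct places. By weak approximation, there is a character $\chi:G_F\to\{\pm1\}$ inducing all the $\chi_\varphi$. Theorem~\ref{ithm:global} gives a Kummer compatible isomorphism $E_1^\chi[p]\to E_2^\chi[p]$ over $F$. The underlying map $E_1[p]\to E_2[p]$ is $G_F$-equivariant, hence $G_K$-equivariant. This contradicts the choice of $F$ and $\chi$.
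\end{proof}

\begin{cor}\label{cor:isogeny}
If the abelian varieties $A$ and $B$ are not isogenous over $K$, then $s_p(A/L)-s_p(B/L)$ is unbounded for all but finitely many primes $p$.
\end{cor}

\begin{proof}
By Faltings' theorem \cite{Faltings}, there is a prime $v$ of good reduction at which the characteristic polynomials $P_A,P_B$ of Frobenius differ. For all but finitely many $p$ we have $v\nmid p$ and $P_A^2\not\equiv P_B^2\pmod p$. Then $(A\times A^\vee)[p]$ and $(B\times B^\vee)[p]$ are not isomorphic, and Theorem~\ref{ithm:global} applies.
\end{proof}

\section{A remark on the condition above $p$}\label{sec:example}

We close with two examples. They show that condition (2) of Theorem~\ref{ithm:elliptic} cannot be dropped, and that it cannot be checked with a different isomorphism at each prime. Consider the curves
$$E_1:y^2=x^3-x,\qquad E_2:y^2=x^3+1$$
over $K=\Q(E_1[12p],E_2[12p])$. They have complex multiplication by $\Q(i)$ and $\Q(\sqrt{-3})$ respectively, and both have good reduction everywhere over $K$. The modules $E_1[p]$ and $E_2[p]$ are trivial, so every linear isomorphism between them meets all the requirements of Theorem~\ref{ithm:elliptic} other than (2).

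Suppose first that $p\equiv5\pmod{12}$. At the primes above $p$, the curve $E_1$ is ordinary and $E_2$ is supersingular. So no isomorphism satisfies (2).

Suppose next that $p\equiv1\pmod{12}$. At every $v\mid p$, both finite flat models are isomorphic to $\mu_p\times\Z/p$. The connected part for $E_i$ is the kernel of the prime of its CM field lying below $v$. Since $p$ splits completely in $\Q(\mu_{12})\subseteq K$, there are primes $v,v'\mid p$ of $K$ lying above the same prime of $\Q(i)$ but above different primes of $\Q(\sqrt{-3})$. The connected parts at $v$ and $v'$ give the same line in $E_1[p]$ and different lines in $E_2[p]$. Hence no isomorphism satisfies (2) at both primes.

In each case, Proposition~\ref{prop:elliptic} and Theorem~\ref{thm:selmer}(2) show that $|s_p(E_1/L)-s_p(E_2/L)|$ grows linearly with $[L:K]$ along a suitable sequence of fields.

\end{document}
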